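\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{observation}[definition]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ostar}{\mathcal{O}^*}
\newcommand{\Stp}{\textsc{Steiner Tree}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mon}{\operatorname{mon}}

\title{Tight Monte-Carlo and fast deterministic algorithms for Steiner Tree parameterized by multi-clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
\noindent Bojikian and Kratsch [ICALP 2024] gave a Monte-Carlo algorithm that solves \Stp\ in time $3^kn^{\Oh(1)}$ on a graph given with a $k$-clique-expression. Their base is conditionally optimal. We strengthen their theorem in three other respects.

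First, we obtain base $3$ for \emph{multi-clique-width}, which is never larger than clique-width and can be exponentially smaller. Second, the polynomial factor becomes the size of the expression times the budget, up to factors polynomial in $k$ and polylogarithmic in the input. Third, the same recurrence yields a \emph{deterministic} algorithm with base $1+2^\omega$, and with base $5$ for linear expressions. These are the known deterministic bases for treewidth and pathwidth. The previous one for clique-width was $2^{\omega+4}\geq64$.

All of this rests on one structural fact: a vertex set is connected if and only if it is the leaf set of a suitable tree in a sparse network read off from the expression. We do not reach base $3$ deterministically without assumptions. For linear expressions we prove that doing so is equivalent to the corresponding open problem for pathwidth, by a reduction that increases the width by at most ten.
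\end{abstract}

\section{Introduction}

How fast can a hard problem be solved on a graph that comes with a decomposition of width $k$? For many problems the answer is $\alpha^kn^{\Oh(1)}$, with a base $\alpha$ that is optimal under a standard hypothesis. For connectivity problems this line of work goes back to the cut-and-count technique of Cygan et al.~\cite{CNP}. They solve \Stp\ in randomized time $3^kn^{\Oh(1)}$ for treewidth $k$. They also show that a smaller base, even for pathwidth, would solve \textsc{CNF-SAT} with $n$ variables and $m$ clauses in time $(2-\delta)^nm^{\Oh(1)}$ for some $\delta>0$.\footnote{Clauses may have any length here, so this hypothesis is not the one addressed by the announced refutation of ETH~\cite{ETH}. None of our algorithms depends on either.}

For dense graphs the usual parameter is \emph{clique-width}~\cite{CO}. Bounded treewidth implies bounded clique-width, but only with an exponential loss. Thus a tight algorithm for one of the two parameters does not give a tight algorithm for the other. F\"urer's \emph{multi-clique-width}~\cite{Fur} repairs this by allowing a vertex to hold several labels. It is at most the clique-width and at most the treewidth plus two, and it can be exponentially smaller than the clique-width.

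\paragraph{State of the art.}
Hegerfeld and Kratsch~\cite{HK} gave tight algorithms for \textsc{Connected Vertex Cover} and \textsc{Connected Dominating Set} parameterized by clique-width. Chekan and Kratsch~\cite{CK} carried these over to multi-clique-width. Like cut-and-count, these algorithms are randomized, and derandomizing cut-and-count at the same base remains open (see, e.g.,~\cite{LTX}).

There are two deterministic substitutes, both due to Bodlaender et al.~\cite{BCKN}. The \emph{determinant approach} solves \Stp\ with base $5$ for pathwidth. W{\l}odarczyk~\cite{Wlo} used it to obtain base $1+2^\omega$ for treewidth, where $\omega$ is the matrix multiplication exponent. The \emph{rank-based approach} handles arbitrary weights, and Bergougnoux and Kant\'e~\cite{BK19} adapted it to clique-width with base $2^{\omega+4}$.

\paragraph{Steiner Tree.}
The closest earlier work is that of Bojikian and Kratsch~\cite{BK}. Given a $k$-clique-expression, their Monte-Carlo algorithm decides in time $3^kn^{\Oh(1)}$ whether the terminals lie in a connected subgraph with exactly $b$ vertices. It represents arbitrary connectivity patterns by complete ones, changes to a basis of size $3^k$ over $\mathrm{GF}(2)$, and applies the Isolation Lemma twice. Each of the two isolating weights ranges over $\Omega(n^2)$ values, so the polynomial factor is large. For multi-clique-width $k$, converting to a clique-expression makes this algorithm doubly exponential. Time $2^{\Oh(k)}n^{\Oh(1)}$, with a large base, follows from the bound of boolean-width by multi-clique-width~\cite{Fur} together with~\cite{BK21}.

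\begin{table}[t]
\centering
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{randomized} & \multicolumn{2}{c}{deterministic}\\
 & before & here & before & here\\ \hline
pathwidth & $3$ \cite{CNP} & & $5$ \cite{BCKN} & \\
treewidth & $3$ \cite{CNP} & & $1+2^\omega$ \cite{Wlo} & \\
linear clique-width & $3$ \cite{BK} & & $2^{\omega+4}$ \cite{BK19} & $\boldsymbol{5}$\\
clique-width & $3$ \cite{BK} & & $2^{\omega+4}$ \cite{BK19} & $\boldsymbol{1+2^\omega}$\\
linear multi-clique-width & $\Oh(1)$ \cite{BK21} & $\boldsymbol{3}$ & $\Oh(1)$ \cite{BK21} & $\boldsymbol{5}$\\
multi-clique-width & $\Oh(1)$ \cite{BK21} & $\boldsymbol{3}$ & $\Oh(1)$ \cite{BK21} & $\boldsymbol{1+2^\omega}$
\end{tabular}
\caption{Bases $\alpha$ of algorithms for \Stp\ with running time $\alpha^kn^{\Oh(1)}$, given a decomposition of width $k$. Base $3$ is conditionally optimal in every row.}
\label{tab:results}
\end{table}

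\paragraph{Our work.}
An instance consists of a graph $G=(V,E)$ with $n$ vertices, a non-empty set $T\subseteq V$ of terminals, weights $w\colon V\to\mathbb N_0$, and a budget $b$. A \emph{solution} is a set $S$ with $T\subseteq S\subseteq V$ such that $G[S]$ is connected. We write $|\mu|$ for the number of operations in an expression $\mu$. Our main result is the following (see also Table~\ref{tab:results}).

\begin{theorem}\label{thm:main}
Given an instance and a multi-$k$-expression $\mu$ of $G$, one can decide whether a solution of weight exactly $b$ exists in randomized time
\[3^k\cdot k^{\Oh(1)}\cdot|\mu|\cdot(b+1)\cdot\log^{\Oh(1)}(|\mu|+b).\]
There are no false positives, and a false negative has probability at most $1/(2n)$.
\end{theorem}

Every $k$-clique-expression is a multi-$k$-expression and may be assumed to have $\Oh(k^2n)$ operations~\cite{CO}. With unit weights we thus get the theorem of~\cite{BK} with running time $3^kk^{\Oh(1)}n^2\log^{\Oh(1)}n$. Theorem~\ref{thm:main} also contains the bound of~\cite{CNP} for treewidth, and by~\cite{CK} it gives base $3$ for fusion-width. The lower bound already holds for cutwidth~\cite{BCHK}, so the base is tight for all these parameters.

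Next we remove the randomness. The notation $\ostar$ hides factors polynomial in $k+|\mu|+b$.

\begin{theorem}\label{thm:det}
The problem of Theorem~\ref{thm:main} can be solved deterministically in time $\ostar((1+2^\omega)^k)$. If $\mu$ is linear, it can be solved deterministically in time $\ostar(5^k)$.
\end{theorem}

The first base is below $6.18$ for $\omega<2.372$, and below $5.76$ by the recent bound $\omega\leq9/4$~\cite{MM,DLSW}. Ideally one would have a deterministic algorithm with base $3$. \emph{We do not prove this unconditionally.} It does hold under a standard circuit lower bound (Proposition~\ref{prop:cond}). Moreover, for linear expressions the remaining gap has nothing to do with density or with multiple labels.

\begin{theorem}\label{thm:red}
For every $\alpha>1$ the following are equivalent for unweighted \Stp.
\begin{enumerate}
\item It can be solved deterministically in time $\ostar(\alpha^k)$, given a linear multi-$k$-expression.
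\item It can be solved deterministically in time $\alpha^kn^{\Oh(1)}$, given a path decomposition of width $k$.
\end{enumerate}
The same equivalence holds for randomized algorithms.
\end{theorem}

\paragraph{Further related work.}
Several ingredients of our proofs are known. Guessing which labels will receive a further neighbor appears in~\cite{BK19}, and fixing or forgetting a label in~\cite{BK} serves a similar purpose. Our random values on individual choices play the role of the second isolation in~\cite{BK}. Encoding forests by anticommuting variables is classical (see~\cite{CJSSS}) and is the determinant approach of~\cite{BCKN,Wlo} in another notation. The use of commutative exterior algebra in characteristic two is familiar from~\cite{EKW}. Our contribution is the reformulation of connectivity by trees in a network, which makes these tools applicable at no extra cost per label, and the reduction to pathwidth. Like all the tight algorithms above, ours need the expression as part of the input.

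\paragraph{Organization.}
Section~\ref{sec:tech} outlines the ideas, and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:net} introduces networks and witnesses. Sections~\ref{sec:pat} and~\ref{sec:rep} describe partial witnesses by patterns and patterns by elements of an exterior algebra. Section~\ref{sec:algo} proves Theorems~\ref{thm:main} and~\ref{thm:det}, Section~\ref{sec:lin} proves Theorem~\ref{thm:red}, and Section~\ref{sec:concl} lists open questions.

\section{Technical contribution}\label{sec:tech}

\subparagraph{Networks.}
We follow the labels through the expression. For every operation and every label we create a node, called a \emph{wire}, and arcs record how labels are passed on. Each join becomes a \emph{junction} with two incoming arcs. Two vertices are adjacent precisely if they reach the two sides of some junction. Allowing several labels per vertex only means that wires can fork as well as merge.

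\subparagraph{Witnesses.}
Connectivity in the network is weaker than connectivity in $G$, because two vertices with a common label meet in a wire even if they have no common neighbor. Two local requirements remove this defect: a selected wire needs a selected predecessor and a selected successor, and a selected junction needs both predecessors. A minimal connected selection that meets these requirements turns out to be a tree. We call it a \emph{witness}. One solution may have many witnesses, but we only need to know whether any exists.

\subparagraph{One recurrence for two algorithms.}
At a node of the expression we record the set $A$ of selected wires and an element of an exterior algebra on $A$. With one generator per wire, the table has $\sum_A2^{|A|}$ entries, which gives base $3$. Each witness then contributes $\pm1$, so we work in characteristic two and use random values to prevent cancellation. With two generators per wire the base is $5$. Each witness then contributes $(\pm1)^2=1$, so we can count over the integers.

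\subparagraph{Union nodes.}
At a union, a wire is selected if it is selected in at least one child. A zeta transform over the sets $A$ reduces this to one multiplication in the exterior algebra for each $A$. This is the only step in which matrix multiplication enters.

\section{Preliminaries}\label{sec:pre}

Let $[k]=\{1,\dots,k\}$ and $w(S)=\sum_{v\in S}w(v)$. For a statement $\varphi$, $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ by $A+i$ and $A-i$. Connectivity, cycles and trees in a digraph refer to the underlying undirected graph. As usual, $\omega$ in a running time stands for any constant larger than the matrix multiplication exponent. We fix a terminal $r\in T$.

In a \emph{multi-$k$-expression}~\cite{Fur,CK} each vertex holds a subset of $[k]$. The operations are as follows.
\begin{itemize}
\item $v\langle L\rangle$ creates a vertex $v$ with label set $L$.
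\item $\oplus$ forms the disjoint union of two graphs.
\item $\rho_{i\to L}$ replaces label $i$ by the possibly empty set $L$ at every holder of $i$.
\item $\eta_{i,j}$ adds all edges between holders of $i$ and holders of $j$. It may be used only if no vertex holds both.
\end{itemize}
The expression is \emph{linear} if every union has an operand with exactly one vertex. For a node $x$ of the syntax tree, $G_x$ is the labeled graph built at $x$ and $V_x$ is its vertex set.

We work with more elementary operations. In a \emph{simple} expression, with $i\neq j$, these are:
\begin{itemize}
\item \emph{introduce} $v\langle i\rangle$, with a single label, and \emph{union};
\item \emph{erase} $\varepsilon_i$, which removes $i$ from all vertices;
\item \emph{merge} $\rho_{i\to j}$, which replaces $i$ by $j$ at every holder of $i$;
\item \emph{split} $\sigma_{i\to j}$, which removes $j$ from all vertices and then gives $j$ to all holders of $i$;
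\item \emph{join} $\nu_{i,j}$, which performs $\eta_{i,j}$, under the same restriction, and then erases $i$ and $j$.
\end{itemize}

\begin{lemma}\label{lem:simple}
A multi-$k$-expression $\mu$ can be turned in time $k^{\Oh(1)}|\mu|$ into a simple expression of the same graph with $K=k+2$ labels and $\Oh(k|\mu|)$ operations. If $\mu$ is linear, then every union in the result has an introduce node as a child.
\end{lemma}
\begin{proof}
Let $a=k+1$ and $a'=k+2$. No vertex holds these labels between two simulated operations. To \emph{copy} $i$ to $j$ means to apply $\sigma_{i\to a'}$ and then $\rho_{a'\to j}$. We simulate $\rho_{i\to L}$ by copying $i$ to each $j\in L-i$ and then erasing $i$ if $i\notin L$. We simulate $\eta_{i,j}$ by $\sigma_{i\to a}$, $\sigma_{j\to a'}$, $\nu_{a,a'}$. We simulate $v\langle L\rangle$ by $v\langle a\rangle$, copying $a$ to each $j\in L$, and erasing $a$.

If $\mu$ is linear, first replace a single-vertex operand of each union by one operation $v\langle L\rangle$. In its simulation, perform the union directly after $v\langle a\rangle$. This is correct because only $v$ holds $a$.
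\end{proof}

From now on the expression is simple and uses the labels $[K]$.

We need two convolution algorithms. Let $U$ be an ordered set with $m$ elements and let $f,g$ be functions on its subsets.

\begin{theorem}[Bj\"orklund et al.~\cite{BHKK}]\label{thm:fsc}
Over any commutative ring, the function $Z\mapsto\sum_{X\dot\cup Y=Z}f(X)g(Y)$ can be computed with $\Oh(m^22^m)$ ring operations.
\end{theorem}

\begin{theorem}[W{\l}odarczyk~\cite{Wlo}]\label{thm:nsc}
If $f$ and $g$ take integer values of at most $\beta$ bits, then the function
\[Z\mapsto\sum_{X\dot\cup Y=Z}(-1)^{|\{(x,y)\in X\times Y\,:\,x>y\}|}f(X)g(Y)\]
can be computed deterministically in time $2^{\omega m/2}(m+\beta)^{\Oh(1)}$.
\end{theorem}

In~\cite{Wlo} the bit length is polynomial in $m$. The form above follows by bilinearity, after splitting $f$ and $g$ into $\beta$ functions each with values in $\{0,\pm1\}$.

\section{Networks}\label{sec:net}

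\subsection{Definition and terminology}

An inner node of the syntax tree \emph{passes} labels as follows. A union passes every label to itself. The nodes $\varepsilon_i$, $\rho_{i\to j}$, $\sigma_{i\to j}$ and $\nu_{i,j}$ pass every label to itself, except for the labels in $\{i\}$, $\{i\}$, $\{j\}$ and $\{i,j\}$, respectively. In addition, $\rho_{i\to j}$ and $\sigma_{i\to j}$ pass $i$ to $j$.

\begin{definition}
The \emph{network} $N$ is an acyclic digraph with three kinds of nodes: the \emph{vertices} $v\in V$, a \emph{wire} $(x,\ell)$ for each node $x$ of the syntax tree and each $\ell\in[K]$, and a \emph{junction} for each join node. It has the following arcs:
\begin{itemize}
\item from $v$ to $(x,i)$, if $x$ is the introduce node $v\langle i\rangle$;
\item from $(y,\ell)$ to $(x,\ell')$, if $y$ is a child of $x$ and $x$ passes $\ell$ to $\ell'$;
\item from $(y,i)$ and from $(y,j)$ to the junction of $x$, if $x$ is a node $\nu_{i,j}$ with child $y$.
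\end{itemize}
\end{definition}

All in-degrees and out-degrees are at most two. Vertices have degree one, and junctions have no outgoing arcs. By induction, $v$ holds $\ell$ in $G_x$ if and only if $v$ reaches $(x,\ell)$ by a directed path. This gives the following.

\begin{observation}\label{obs:adj}
Two vertices are adjacent in $G$ if and only if, for some junction, one of them reaches its first in-neighbor and the other reaches its second. No vertex reaches both in-neighbors of a junction.
\end{observation}

\begin{definition}
A subgraph $H$ of $N$ is \emph{valid} if every wire of $H$ has an incoming and an outgoing arc in $H$, and every junction of $H$ has both of its arcs in $H$. A node set $W$ is valid if $N[W]$ is. A \emph{witness} is a valid set $W\supseteq T$ such that $N[W]$ is a tree. Its \emph{weight} is $w(W\cap V)$.
\end{definition}

\begin{observation}\label{obs:induced}
Every valid subgraph is induced. Indeed, for every arc of $N$, the head is a junction, or the head is a wire of in-degree one, or the tail is a wire of out-degree one. In each case validity forces the arc once both ends are present.
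\end{observation}

\subsection{Characteristics of witnesses}

\begin{lemma}\label{lem:sound}
If $H$ is a connected valid subgraph and $S=V(H)\cap V$, then $G[S]$ is connected.
\end{lemma}
\begin{proof}
For a node $u$ of $H$, let $P(u)$ be the set of vertices that reach $u$ in $H$; for a vertex, $P(v)=\{v\}$. Following incoming arcs shows that $P(u)\neq\emptyset$.

Let $u$ be a junction of $H$ with in-neighbors $u_1,u_2$. Then $P(u)=P(u_1)\cup P(u_2)$, and by Observation~\ref{obs:adj} the two non-empty parts are completely adjacent in $G$. So $P(u)$ lies in one component of $G[S]$. Following outgoing arcs from a wire $u$ of $H$ leads to a junction $u'$ of $H$, and $P(u)\subseteq P(u')$. Thus, for every node $u$ of $H$, the set $P(u)$ lies in a unique component of $G[S]$.

For an arc from $u$ to $u'$ in $H$ we have $P(u)\subseteq P(u')$, so both ends have the same component. Since $H$ is connected, this component is the same for all nodes, and it contains $S$.
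\end{proof}

\begin{lemma}\label{lem:tree}
If $S$ is a solution, then there is a witness $W$ with $W\cap V=S$.
\end{lemma}
\begin{proof}
If $|S|=1$, take $W=S$. Otherwise, for each edge of $G[S]$ take two directed paths from its ends to a junction, entering it by different arcs (Observation~\ref{obs:adj}). The union of these paths is connected and valid, and its set of vertices is $S$. Among all subgraphs with these three properties, let $H$ have the fewest arcs. By Observation~\ref{obs:induced} it suffices to show that $H$ has no cycle.

Suppose that $C$ is a cycle in $H$. It contains no vertex of $V$, as these have degree one. Call a wire \emph{forking} if it has two outgoing arcs in $H$, and \emph{collecting} if it has two incoming arcs in $H$. A wire of $H$ that is neither has degree two in $H$. Since $N$ is acyclic, $C$ decomposes into maximal directed paths. Each of them starts at a forking wire and ends at a collecting wire or a junction.

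Suppose first that one of these paths contains a collecting wire after its first node. Let $c$ be the first such wire on it, and let $f$ be the last forking wire before $c$. All nodes strictly between $f$ and $c$ have degree two in $H$. Delete them, together with the arcs of the subpath from $f$ to $c$. The wire $f$ keeps an outgoing arc and $c$ keeps an incoming arc, so the result is valid. It is connected because the deleted path lies on $C$. This contradicts the choice of $H$.

Otherwise all these paths end in junctions. Take a junction $u$ on $C$, and let $f_1$ and $f_2$ be the last forking wires on the two paths that end in $u$. If $f_1=f_2$, then a vertex that reaches $f_1$ reaches both in-neighbors of $u$, contrary to Observation~\ref{obs:adj}. So $f_1\neq f_2$. All inner nodes of the subpath of $C$ from $f_1$ through $u$ to $f_2$ have degree two in $H$. Delete these nodes and their arcs. Both $f_1$ and $f_2$ keep an outgoing arc, so the result is again valid and connected, a contradiction.
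\end{proof}

\begin{corollary}\label{cor:witness}
There is a solution of weight $b$ if and only if there is a witness of weight $b$.
\end{corollary}

\begin{observation}\label{obs:wires}
A witness $W$ is determined by its set of wires. If it has no wires, then $W=\{r\}$. Otherwise a vertex or a junction belongs to $W$ exactly if an adjacent wire does.
\end{observation}

\section{Partial witnesses as patterns}\label{sec:pat}

For a node $x$ of the syntax tree, let $N_x$ consist of the vertices, wires and junctions that belong to the subtree of $x$. We call the wires $(x,\ell)$ the \emph{ports} of $x$. No arc enters $N_x$, and every arc that leaves it starts at a port.

\begin{definition}
A \emph{partial witness} at $x$ is a set $F$ of nodes of $N_x$ that contains $T\cap V_x$ and satisfies the conditions for validity, except that ports of $x$ need no outgoing arc. Its \emph{active set} is $A(F)=\{\ell:(x,\ell)\in F\}$. It is \emph{viable} if $N[F]$ is a forest in which every component contains a port of $x$ or the vertex $r$.
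\end{definition}

\begin{definition}
A \emph{pattern} over $A\subseteq[K]$ is a partition of $A\cup\{0\}$. A forest on $A\cup\{0\}$ \emph{realizes} the pattern formed by its components. The pattern $p(F)$ of a viable $F$ is the pattern over $A(F)$ given by the components of $N[F]$, where $\ell$ stands for $(x,\ell)$ and $0$ stands for $r$. If $r\notin F$, then $\{0\}$ is a block.
\end{definition}

\begin{observation}\label{obs:partial}
\begin{enumerate}
\item The witnesses are exactly the viable partial witnesses at the root with empty active set.
\item If $F$ is a partial witness at $x$ and $y$ is a child of $x$, then the restriction $F_y$ of $F$ to $N_y$ is a partial witness at $y$. If $F_y$ is not viable, then neither is $F$.
\item If $F_y$ is viable, we may replace $N[F_y]$ by any forest realizing $p(F_y)$ when determining whether $F$ is viable and what its pattern is. Here $0$ is identified with $r$, and is disregarded if $r\notin F$.
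\end{enumerate}
\end{observation}
\begin{proof}
The first item is immediate. For the second, a cycle of $N[F_y]$ is a cycle of $N[F]$, and a component of $N[F_y]$ without a port of $y$ stays a component of $N[F]$. For the third, add the remaining arcs of $N[F]$ one at a time. They meet $F_y$ only in ports of $y$. Whether an arc closes a cycle, and which ports are connected to each other or to $r$ afterwards, therefore depends on $F_y$ only through $p(F_y)$. Every component of $N[F_y]$ contains a port or $r$, so no component is lost in the replacement.
\end{proof}

\section{Representation of patterns}\label{sec:rep}

We treat two settings together. In the first, $d=1$ and $R$ is a commutative ring of characteristic two. In the second, $d=2$ and $R=\mathbb Z$.

For $A\subseteq[K]$, let $\Lambda_A$ be the exterior algebra over $R$ with generators $\psi_i$ for $i\in A$ and, if $d=2$, further generators $\bar\psi_i$ for $i\in A$. Thus generators anticommute and square to zero. The ordered products of distinct generators form a basis of size $2^{d|A|}$. We have $\Lambda_\emptyset=R$, and $\Lambda_B\subseteq\Lambda_A$ for $B\subseteq A$. Put $\psi_0=\bar\psi_0=0$, and for $i,j\in A\cup\{0\}$ let
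\[
D_{ij}=\begin{cases}\psi_i-\psi_j&\text{if }d=1,\\(\psi_i-\psi_j)(\bar\psi_i-\bar\psi_j)&\text{if }d=2.\end{cases}
\]
In both settings $D_{ij}=D_{ji}$, and $D_{ij}$ commutes with all elements. For a multigraph $\Phi$ on $A\cup\{0\}$, let $D(\Phi)$ be the product of the $D_{ij}$ over its edges. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:forest}
If $\Phi$ has a cycle, then $D(\Phi)=0$. If $\Phi$ is a forest, then $D(\Phi)$ depends only on the pattern it realizes.
\end{lemma}
\begin{proof}
Orient the $m$ edges of $\Phi$, and let $a_1,\dots,a_m$ be the corresponding forms $\psi_i-\psi_j$. Then $D(\Phi)=a_1\cdots a_m$ if $d=1$, and $D(\Phi)=(-1)^{\binom m2}a_1\cdots a_m\bar a_1\cdots\bar a_m$ if $d=2$. On a cycle, one form is a signed sum of the others, so the product vanishes.

Two forests that realize the same pattern have equally many edges. Their forms, read with integer coefficients, are two bases of the same lattice. So they differ by an integer matrix of determinant $\pm1$. This multiplies $D(\Phi)$ by $(\pm1)^d$, which equals $1$ in $R$.
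\end{proof}

We write $D(p)$ for the common value of the forests realizing $p$. We also need two linear maps. For $i\in A$ and $j\in[K]-i$, let $s_{ij}\colon\Lambda_A\to\Lambda_{A-i+j}$ be the algebra homomorphism that replaces $\psi_i$ by $\psi_j$ and $\bar\psi_i$ by $\bar\psi_j$, and fixes the other generators. For $j\in A$, let $\partial_j\colon\Lambda_A\to\Lambda_{A-j}$ extract the coefficient of $D_{j0}$. Precisely, if $d=1$ we write $h=h_0+h_1\psi_j$, and if $d=2$ we write $h=h_0+h'\psi_j+h''\bar\psi_j+h_1\psi_j\bar\psi_j$, with coefficients in $\Lambda_{A-j}$. Then $\partial_jh=h_1$.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item $D(\Phi)D(\Psi)=D(\Phi+\Psi)$, where $\Phi+\Psi$ has the edges of both multigraphs.
\item $s_{ij}D(\Phi)=D(\Phi')$, where $\Phi'$ arises from $\Phi$ by renaming $i$ to $j$, identifying the two if both are present.
\item $\partial_jD(p)=0$ if $\{j\}$ is a block of $p$. Otherwise $\partial_jD(p)=D(p')$, where $p'$ arises from $p$ by deleting $j$.
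\end{enumerate}
\end{lemma}
\begin{proof}
The first two items follow from the definitions. If $\{j\}$ is a block, then $D(p)\in\Lambda_{A-j}$. Otherwise realize $p$ by a forest in which $j$ is a leaf with some neighbor $\ell$. Then $D(p)=D(p')D_{j\ell}$, and the coefficient of $D_{j0}$ in this product is $D(p')$.
\end{proof}

\section{Algorithm}\label{sec:algo}

\subsection{The recurrence}

Fix an element $z\in R$ and an element $t_u\in R$ for each wire $u$. For a partial witness $F$ let
\[
\mon(F)=z^{w(F\cap V)}\prod_{\text{wires }u\in F}t_u,\qquad
\val(F)=\begin{cases}D(p(F))&\text{if $F$ is viable,}\\0&\text{otherwise.}\end{cases}
\]

\begin{definition}
The \emph{table} of $x$ assigns to each $A\subseteq[K]$ the element
\[f_x(A)=\sum_{F}\mon(F)\val(F)\in\Lambda_A,\]
where $F$ ranges over the partial witnesses at $x$ with $A(F)=A$.
\end{definition}

A table consists of $\sum_A2^{d|A|}=(1+2^d)^K$ elements of $R$. By Observation~\ref{obs:partial},
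\begin{equation}\label{eq:root}
f_{\mathrm{root}}(\emptyset)=\sum_{W\text{ witness}}\mon(W).
\end{equation}

\begin{lemma}\label{lem:rec}
We have $f_x(A)=g_x(A)\prod_{\ell\in A}t_{(x,\ell)}$, where $g_x$ is given as follows.
\begin{itemize}
\item If $x$ is $v\langle i\rangle$, then $g_x(\emptyset)=[v\notin T]+[v=r]z^{w(v)}$. Further, $g_x(\{i\})$ is $z^{w(v)}D_{i0}$ if $v=r$, and $z^{w(v)}$ otherwise. All other entries are zero.
\item If $x$ is a union with children $y,y'$, then $g_x(A)=\sum_{B\cup C=A}f_y(B)f_{y'}(C)$.
\item If $x$ has one child $y$, start with $g_x=0$. For each $B\subseteq[K]$ and each applicable row below, add $\varphi(f_y(B))$ to $g_x(A)$.
\end{itemize}
\begin{center}
\upshape
\begin{tabular}{l|l|l|l}
$x$ & condition & $A$ & $\varphi(h)$\\ \hline
$\varepsilon_i$ & $i\notin B$ & $B$ & $h$\\ \hline
$\rho_{i\to j}$ & $i\notin B$ & $B$ & $h$\\
 & $i\in B$ & $B-i+j$ & $s_{ij}h$\\ \hline
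$\sigma_{i\to j}$ & $j\notin B$ & $B$ & $h$\\
 & $i\in B$, $j\notin B$ & $B-i+j$ & $s_{ij}h$\\
 & $i\in B$, $j\notin B$ & $B+j$ & $D_{ij}h$\\ \hline
$\nu_{i,j}$ & $i,j\notin B$ & $B$ & $h$\\
 & $i,j\in B$ & $B-i-j$ & $\partial_js_{ij}h$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
At an introduce node the partial witnesses are $\emptyset$ (if $v\notin T$), $\{v\}$, and $\{v,(x,i)\}$. The second is viable only if $v=r$. The third has the pattern $\{\{0,i\}\}$ if $v=r$, and $\{\{0\},\{i\}\}$ otherwise. This gives the first item.

Let $x$ be a union. A partial witness $F$ at $x$ consists of arbitrary partial witnesses $F_y$ and $F_{y'}$, with active sets $B$ and $C$ say, and of exactly the ports $(x,\ell)$ with $\ell\in B\cup C$. It suffices to show $\val(F)=\val(F_y)\val(F_{y'})$. Both sides vanish if one of the parts is not viable. Otherwise replace the parts by realizing forests $\Phi$ and $\Psi$ (Observation~\ref{obs:partial}), and contract the arcs entering ports of $x$. The result is $\Phi+\Psi$. Identifying the two copies of $0$ is harmless: $r$ lies in at most one part, and $0$ is isolated in the other forest. So $F$ is viable exactly if $\Phi+\Psi$ is a forest, and then this forest realizes $p(F)$. Lemmas~\ref{lem:forest} and~\ref{lem:ops} give the claim.

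Now let $x$ have one child $y$, and let $F_y$ have active set $B$. In an extension $F$ of $F_y$, each selected port of $y$ needs a selected out-neighbor, each selected port of $x$ needs a selected in-neighbor, and a selected junction needs both in-neighbors. The rows of the table list exactly these extensions. In particular, at a split with $i\in B$ we select $(x,i)$, or $(x,j)$, or both. It suffices to show $\val(F)=\varphi(\val(F_y))$, and again we may assume that $F_y$ is viable.

Replace $N[F_y]$ by a realizing forest $\Phi$. In the rows with $\varphi(h)=h$, the graph is unchanged up to contracting arcs. In the rows with $s_{ij}h$, contracting the new arcs renames $i$ to $j$, or identifies the two. In the row with $D_{ij}h$, it adds a leaf $j$ adjacent to $i$. In all these cases every component keeps a port or $r$, so Lemmas~\ref{lem:forest} and~\ref{lem:ops} give the claim.

In the last row, the junction identifies $i$ and $j$ into a node, say $j$, that is no longer a port. If this creates a cycle, then $F$ is not viable and $s_{ij}D(\Phi)=0$. Otherwise $F$ is viable exactly if the component of $j$ contains another element of $B\cup\{0\}$, and then $p(F)$ is obtained by deleting $j$. This agrees with the third item of Lemma~\ref{lem:ops}.
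\end{proof}

\begin{lemma}\label{lem:cost}
Given the tables of its children, the table of a node can be computed with $(1+2^d)^KK^{\Oh(1)}$ operations in $R$ and bookkeeping steps, plus, at a union, one multiplication in $\Lambda_A$ for each $A\subseteq[K]$. These multiplications are not needed if the union has an introduce node as a child.
\end{lemma}
\begin{proof}
Each map $\varphi$ sends a basis element to a signed sum of at most four basis elements, which settles the nodes with one child. The table of an introduce node has at most two non-zero entries, each a multiple of a basis element. So a union with such a child can be evaluated directly.

For a general union, write $\hat f(A)=\sum_{B\subseteq A}f(B)\in\Lambda_A$. Then
\[\hat g_x(A)=\sum_{B,C\subseteq A}f_y(B)f_{y'}(C)=\hat f_y(A)\,\hat f_{y'}(A).\]
We compute $\hat f$ from $f$ in $K$ rounds. In round $\ell$ we add the current entry at $A-\ell$ to the entry at $A$, for all $A\ni\ell$. The entry at $A$ stays in $\Lambda_A$, so a round takes at most $(1+2^d)^K$ additions in $R$. Subtracting instead of adding recovers $g_x$ from $\hat g_x$.
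\end{proof}

\subsection{The Monte-Carlo algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:simple}, and let $m=\Oh(k^2|\mu|)$ be the number of wires. Let $\mathbb F=\mathrm{GF}(2^s)$, where $s$ is the least number of the form $2\cdot3^e$ with $2^s\geq2mn$. This field is given by the irreducible polynomial $X^s+X^{s/2}+1$. Take $d=1$ and $R=\mathbb F[z]/(z^{b+1})$, and choose the $t_u\in\mathbb F$ independently and uniformly. Compute all tables, and accept if the coefficient of $z^b$ in $f_{\mathrm{root}}(\emptyset)$ is non-zero.

By~\eqref{eq:root}, this coefficient is the value at $(t_u)$ of the polynomial
\[P_b=\sum_{W\text{ witness of weight }b}\ \prod_{\text{wires }u\in W}X_u.\]
Its monomials are distinct by Observation~\ref{obs:wires}. By Corollary~\ref{cor:witness}, $P_b$ is therefore non-zero if and only if there is a solution of weight $b$. In that case it vanishes at $(t_u)$ with probability at most $m/|\mathbb F|\leq1/(2n)$, by the Schwartz--Zippel lemma.

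In characteristic two, multiplication in $\Lambda_A$ is the convolution of Theorem~\ref{thm:fsc}. By Lemma~\ref{lem:cost}, a node thus costs
\[3^KK^{\Oh(1)}+\sum_{A\subseteq[K]}\Oh\big(K^22^{|A|}\big)=3^kk^{\Oh(1)}\]
operations in $R$. There are $\Oh(k|\mu|)$ nodes, and an operation in $R$ takes time $(b+1)\log^{\Oh(1)}(m+b)$ by fast polynomial multiplication~\cite{CaK}.
\end{proof}

\subsection{The deterministic algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Lowering every weight above $b$ to $b+1$ does not change the answer, so assume $w(V)\leq n(b+1)$. Take $d=2$, $R=\mathbb Z$, all $t_u=1$, and $z=2^Q$ with $Q=|V(N)|+1$. By~\eqref{eq:root},
\[f_{\mathrm{root}}(\emptyset)=\sum_{b'}c_{b'}2^{Qb'},\]
where $c_{b'}$ is the number of witnesses of weight $b'$. Since $0\leq c_{b'}<2^Q$, we can read off $c_b$. By Corollary~\ref{cor:witness} we accept exactly if $c_b>0$.

A table entry is a sum over at most $2^{|V(N)|}$ partial witnesses, and the coefficients of $D(p)$ have absolute value at most $4^K$. Hence all integers have $(k+|\mu|+b)^{\Oh(1)}$ bits. Multiplication in $\Lambda_A$ is the convolution of Theorem~\ref{thm:nsc} on $2|A|$ generators. By Lemma~\ref{lem:cost}, a node takes time
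\[\ostar\Big(5^K+\sum_{A\subseteq[K]}2^{\omega|A|}\Big)=\ostar\big((1+2^\omega)^k\big).\]
If $\mu$ is linear, then by Lemmas~\ref{lem:simple} and~\ref{lem:cost} only the term $5^K$ remains.
\end{proof}

A generic derandomization of Theorem~\ref{thm:main} would lose a polynomial in $3^k$. This loss can be avoided, because the property we need of the random choices refers only to witnesses. The argument is the standard derandomization of isolation due to Klivans and van Melkebeek~\cite{KvM}.

\begin{proposition}\label{prop:cond}
Suppose that some language in $\mathrm{DTIME}(2^{\Oh(n)})$ requires SAT-oracle circuits of size $2^{\delta n}$, for some $\delta>0$ and all large $n$. Then the problem of Theorem~\ref{thm:main} can be solved deterministically in time $\ostar(3^k)$.
\end{proposition}
\begin{proof}
By~\cite{KvM}, the assumption lets us compute in time $s^{\Oh(1)}$ a list of strings such that every SAT-oracle circuit of size $s$ that accepts at least half of its inputs accepts a string on the list.

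Let $m$ be the number of wires and $2m\leq2^e<4m$. Read a string of $em$ bits as a map $\beta$ from the wires to $[2^e]$. Call it \emph{good} if exactly one witness of weight $b$ minimizes the sum of $\beta$ over its wires. This can be tested in polynomial time with a SAT oracle. If a witness of weight $b$ exists, at least half of all strings are good, by Observation~\ref{obs:wires} and the Isolation Lemma~\cite{MVV}. So the list, for a suitable polynomial $s$, contains a good string.

For each listed $\beta$, compute the tables with $d=1$, $R=\mathrm{GF}(2)[t,z]/(z^{b+1})$ and $t_u=t^{\beta(u)}$. The degrees in $t$ are $\Oh(m^2)$, so this takes time $\ostar(3^k)$. By~\eqref{eq:root}, the coefficient of $z^b$ at the root is non-zero for a good $\beta$, and is always zero if there is no solution of weight $b$.
\end{proof}

\section{Linear expressions}\label{sec:lin}

For linear expressions, validity can be enforced by gadgets under a tight budget, in the style of the lower bound constructions of~\cite{CNP}. In \emph{edge-weighted} \Stp\ one asks for a tree of bounded total edge cost that contains the terminals.

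\begin{lemma}\label{lem:red}
Given an instance with a linear multi-$k$-expression $\mu$, one can construct, with $k^{\Oh(1)}|\mu|$ arithmetic operations, an instance of edge-weighted \Stp\ and a path decomposition of width at most $k+8$ of its graph. The new instance is positive if and only if $G$ has a solution of weight at most $b$. Its edge costs are positive integers bounded by a polynomial in $k+|\mu|+w(V)$.
\end{lemma}
\begin{proof}
Assume $b\leq w(V)$, and put $M=w(V)+1$ and $L=2M|V(N)|$. Validity of $W$ is a conjunction of \emph{requirements} $q=(u,X)$, meaning that $u\in W$ implies $X\cap W\neq\emptyset$. A wire has two requirements, with $X$ its set of in-neighbors and its set of out-neighbors. A junction has two as well, one for each in-neighbor.

\emph{Construction.} Start with the undirected graph underlying $N$, with terminal set $T$ and cost $2M$ on each edge. Add the following.
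\begin{itemize}
\item For each requirement $q=(u,X)$, add a non-terminal \emph{helper} $h_q$ of $u$, joined to $r$ at cost $M$. Add a terminal $a_q$ adjacent to $u$ and $h_q$, and a terminal $a'_q$ adjacent to $h_q$ and to all of $X$.
\item For each $v\in V\setminus T$, add a non-terminal helper $h_v$ of $v$, joined to $r$ at cost $2M-w(v)$. Add a terminal $a_v$ adjacent to $v$ and $h_v$.
\end{itemize}
All edges at the $\tau$ new terminals have cost $L$. The budget is $B_0+b$, where
\[B_0=\tau L+2M(|V(N)|-1)-w(V).\]

\emph{Correctness.} Let $S$ be a solution of weight at most $b$, and let $W$ be a witness for it (Lemma~\ref{lem:tree}). Take the tree $N[W]$, and attach to $r$ all helpers of nodes outside $W$. As $W$ is valid, each new terminal can be attached as a leaf. The total cost is
\begin{equation}\label{eq:cost}
\tau L+2M(|W|-1)+2M|V(N)\setminus W|-w(V\setminus W)=B_0+w(W\cap V),
\end{equation}
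which is within the budget.

Conversely, let $Y$ be a tree within the budget that contains all terminals, and let $W=V(Y)\cap V(N)$. The new terminals are pairwise non-adjacent and $B_0+b<(\tau+1)L$, so each of them is a leaf of $Y$. After their removal, the helpers in $Y$ are leaves attached to $r$. Hence $N[W]$ is connected, and $Y$ has $|W|-1$ edges from $N$.

Because of the terminals $a_q$ and $a_v$, the tree contains all helpers of nodes outside $W$. So its cost is~\eqref{eq:cost} plus the cost of those helpers in $Y$ that belong to nodes in $W$. Every helper costs at least $M>b$. Thus there are no such helpers, and $w(W\cap V)\leq b$. For a requirement $q=(u,X)$ with $u\in W$, the terminal $a'_q$ must then be attached to a node of $X\cap W$. So $W$ is valid, and $W\cap V$ is a solution by Lemma~\ref{lem:sound}.

\emph{Width.} By Lemma~\ref{lem:simple}, the syntax tree is a path from an introduce node to the root, with further introduce nodes attached to its unions. Keep $r$ in all bags. Start with the vertex and the $K$ wires of the first node of the path, and then remove the vertex.

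Suppose the bag holds the wires of $y$, and let $x$ be its parent. If $x$ is a union, let $y'=v\langle i\rangle$ be its other child and $J=\{i\}$. Otherwise let $J$ be the set of the at most two labels named at $x$. Add $(x,\ell)$ for $\ell\in J$. At a join also add the junction, and at a union add $v$ and $(y',i)$. Then remove $(y,\ell)$ for $\ell\in J$, as well as these additional nodes. Next, for one label $\ell\notin J$ at a time, add $(x,\ell)$ and, at a union, $(y',\ell)$; then remove $(y,\ell)$ and $(y',\ell)$.

These bags have size at most $K+4$. For each requirement $(u,X)$ some bag contains $\{u\}\cup X$, so in particular all arcs of $N$ are covered. For each gadget, insert a copy of a suitable bag extended by the at most three new nodes. The width is at most $K+6=k+8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
With unit weights, a solution of size exactly $b$ exists if and only if one of size at most $b$ exists and the component containing $T$ has at least $b$ vertices. So the two versions of the problem are interchangeable.

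A path decomposition of width $k$ yields a linear $(k+2)$-clique-expression: give each vertex of the current bag its own label, and all forgotten vertices one further label. So the first statement implies the second.

For the converse, apply Lemma~\ref{lem:red} and replace each edge of cost $c$ by a path of $c$ edges. The graph has polynomial size. Each path can be traversed in copies of a bag containing its ends, using two extra places, so the width is at most $k+10$. A minimal tree containing the terminals uses each path entirely or not at all, and has one more vertex than it has edges. We thus obtain an equivalent unweighted instance.
\end{proof}

Lemma~\ref{lem:red} also applies to large weights. Bodlaender et al.~\cite{BCKN} solve edge-weighted \Stp\ deterministically in time $(1+2^\omega)^pp^{\Oh(1)}n$ on a path decomposition of width $p$. This gives the following.

\begin{corollary}
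Given a linear multi-$k$-expression $\mu$ and arbitrary weights $w\colon V\to\mathbb N_0$, the minimum weight of a solution can be computed deterministically with $(1+2^\omega)^kk^{\Oh(1)}|\mu|$ arithmetic operations.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:red} with $b=w(V)$. By its proof, if a solution exists, the optimum of the constructed instance is $B_0$ plus the minimum weight of a solution. Otherwise the optimum exceeds $B_0+w(V)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The base $3$ for \Stp\ extends from clique-width to multi-clique-width, and so one algorithm now covers the tight bounds for treewidth and for clique-width. Without randomness, the same recurrence achieves the bases $5$ and $1+2^\omega$ that were known only for pathwidth and treewidth.

The main open question is an unconditional deterministic algorithm with base $3$. By Theorem~\ref{thm:red}, any deterministic base below $5$ for pathwidth would carry over to linear multi-clique-width, and conversely. We do not know whether a similar equivalence holds between multi-clique-width and treewidth. Our reduction needs the wires of both children of a general union in one bag, which doubles the width. It would also be interesting to remove the factor $b$ from Theorem~\ref{thm:main} while keeping the base.

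\end{document}
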